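\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\newcommand{\bl}{\bar\lambda}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\big\langle #1\big\rangle}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Iq}{\mathcal{I}_q}
\newcommand{\Ix}{\mathcal{I}_x}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{\textbf{\large THE HOOKEAN MODEL AS THE UNIVERSAL LONG-CHAIN LIMIT OF NONLINEAR BEAD-SPRING MODELS FOR DILUTE POLYMERS}}
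\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the Hookean model of a dilute polymer solution from chains with nonlinear springs. The starting point is a finite-energy weak solution of the coupled Navier--Stokes--Fokker--Planck system in a bounded domain of $\R^d$, $d=2$ or $3$. The springs may be finitely extensible or superlinear, and the Rouse matrix is arbitrary. We let the number of springs tend to infinity in such a way that the relaxation times converge and a Lindeberg condition holds. If the polymers start near equilibrium, then the velocity, the Kramers stress and the distribution of the normal modes converge to those of the Hookean model, with an error bound, on every time interval on which that model has a strong solution. In two dimensions with centre-of-mass diffusion this covers every bounded time interval, with no smallness condition on the initial velocity or the force. The diffusion coefficient may also tend to zero. The spring law survives only through its equilibrium variance. Linear chains give the Rouse fluid, and chains whose friction is carried by the end beads give the Oldroyd-B fluid. For arbitrary data of bounded energy and fixed diffusion coefficient, every limit point satisfies the Hookean Fokker--Planck equation globally in time, in three dimensions as well.
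\end{abstract}

\section{Introduction}

This paper derives the Hookean model of a dilute polymer solution, and with it the Oldroyd-B equations, from bead-spring chain models with nonlinear springs. The links of a real molecule do not obey Hooke's law. The justification offered for the Hookean model in polymer physics is that a long chain is Gaussian on large scales, whatever its links are made of \cite{Rouse,DE}. We prove this for the full coupled system, in which the chains are driven out of equilibrium by a flow that they themselves modify.

Let $\Omega\subset\R^d$, $d=2$ or $3$, be a bounded smooth domain, and let $\nu,k,T>0$. The velocity $u$ and the pressure $\mathsf p$ satisfy
\begin{equation}\label{ns}
\partial_tu+(u\cdot\nabla_x)u-\nu\Delta_xu+\nabla_x\mathsf p=f+k\,\nabla_x\cdot\tau,\qquad \nabla_x\cdot u=0,\qquad u|_{\partial\Omega}=0 .
\end{equation}
A chain with $K$ springs has conformation $q=(q_1,\dots,q_K)\in D=D_1\times\dots\times D_K$, where each $D_i$ is $\R^d$ or a ball centred at the origin. The $i$th spring has energy $U_i(\frac12|q_i|^2)$, with $U_i$ of class $C^1$, nondecreasing and unbounded. Let $M_i$ be the probability density proportional to $\exp(-U_i(\frac12|q_i|^2))$, extended by zero outside $D_i$. We put $M=\prod_iM_i$ and $\av F=\int_DFM\dd q$. The probability density $\psi=hM$ of the chains solves
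\begin{equation}\label{fp}
\partial_t\psi+u\cdot\nabla_x\psi+\sum_{i=1}^K\nabla_{q_i}\cdot\big((\nabla_xu)q_i\psi\big)=\eps\Delta_x\psi+\sum_{i,j=1}^KA_{ij}\nabla_{q_i}\cdot(M\nabla_{q_j}h)
\end{equation}
with no-flux conditions, and the stress is given by the Kramers expression
\begin{equation}\label{kramers}
\tau=\tau(h)=\sum_{i=1}^K\Av{h\,U_i'(\tfrac12|q_i|^2)\,q_i\otimes q_i}-KI .
\end{equation}
Here $\eps\in(0,1]$ is the centre-of-mass diffusion coefficient. The Rouse matrix $A$ is symmetric positive definite, and we have absorbed the Weissenberg number into it. We refer to \eqref{ns}--\eqref{kramers}, with initial data $(u_0,h_0)$, as problem $({\rm P}_A)$.

Rescaling the $q_i$ changes $A$ and the $U_i$ but not the form of the problem. We therefore measure each spring in units of its equilibrium standard deviation. Regarding $M_i$ as a function of $|q_i|$, we assume
\begin{equation}\label{hyp}
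\av{q_i\otimes q_i}=I,\qquad \theta_i(q_i):=\frac1{M_i(|q_i|)}\int_{|q_i|}^\infty\rho M_i(\rho)\dd\rho\le\Theta\quad\text{on }D_i,
\end{equation}
with $\Theta$ independent of $i$ and $K$. Convexity of the potentials is not required.

\begin{example}\label{ex:springs}
A Hookean spring has $\theta_i\equiv1$. The function $\theta_i$ is bounded whenever $D_i$ is bounded, because $M_i$ is nonincreasing. It is also bounded whenever $U_i'$ is bounded away from zero at infinity. Thus \eqref{hyp} covers the finitely extensible (FENE-type) springs of Barrett \& S\"uli \cite{BSF} and their Hookean-type springs \cite{BS}, for which $U_i(z)$ grows like $z^\vartheta$ with $\vartheta>1$. $\diamond$
\end{example}

Let $G=A^{-1}$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_K$ and orthonormal eigenvectors $e_p$, and put $\lambda_p=0$ for $p>K$. The $\lambda_p$ are the \emph{relaxation times}, and $\xi_p=\sum_ie_p(i)q_i\in\R^d$ are the \emph{normal modes}. Let $\varsigma_i\ge0$ be the least number such that $\av{e^{z(1-\theta_i)}}\le e^{\varsigma_i^2z^2/2}$ for all $z\in\R$. We shall see that $\av{\theta_i}=1$, so that $\varsigma_i\le\Theta/2$ by Hoeffding's lemma. The small parameter of this paper is
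\begin{equation}\label{sigma}
\sigma_A:=\Big(\sum_{i=1}^K\varsigma_i^2\,G_{ii}^2\Big)^{1/2}\le\frac\Theta2\Big(\tr G\,\max_iG_{ii}\Big)^{1/2}.
\end{equation}
When $\tr G$ is bounded, it is small if no single spring carries a sizeable share of $\tr G$. This is a condition of Lindeberg type.

The limit model is determined by a number $\beps\ge0$ and a summable sequence $\bl_1\ge\bl_2\ge\dots\ge0$. For a velocity field $v$ and $\mu>0$, let $\Sigma_\mu$ solve
\begin{equation}\label{ob}
\partial_t\Sigma_\mu+v\cdot\nabla_x\Sigma_\mu-(\nabla_xv)\Sigma_\mu-\Sigma_\mu(\nabla_xv)^{\rm T}+\frac2\mu(\Sigma_\mu-I)=\beps\Delta_x\Sigma_\mu,\qquad\Sigma_\mu(0)=I,
\end{equation}
with the Neumann condition if $\beps>0$, and put $\Sigma_0=I$. The \emph{Hookean model} $({\rm H})$ consists of \eqref{ns} for $v$, with initial datum $v_0$ and stress
\begin{equation}\label{taubar}
\bar\tau=\sum_{p\ge1}(\Sigma_{\bl_p}-I).
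\end{equation}
Its kinetic form is the following equation for the density $\bar\phi_n$ of the first $n$ modes, where $\bl_n>0$:
\begin{equation}\label{hfp}
\partial_t\bar\phi_n+v\cdot\nabla_x\bar\phi_n+\sum_{p\le n}\nabla_{\xi_p}\cdot\big((\nabla_xv)\xi_p\bar\phi_n\big)=\beps\Delta_x\bar\phi_n+\sum_{p\le n}\frac1{\bl_p}\nabla_{\xi_p}\cdot(\nabla_{\xi_p}\bar\phi_n+\xi_p\bar\phi_n).
\end{equation}
A single nonzero $\bl_p$ gives the Hookean dumbbell and the Oldroyd-B fluid. The choice $\bl_p=\bl_1/p^2$ gives the Rouse fluid \cite{Rouse,LW}.

Our main result is Theorem \ref{thm:main}. It shows that weak solutions of $({\rm P}_A)$ starting near polymer equilibrium converge to a given strong solution of $({\rm H})$ when $\sigma_A\to0$ and $\sum_p|\lambda_p-\bl_p|\to0$. For a linear chain of $K$ identical springs with the longest relaxation time held fixed, it gives
\[
\|u-v\|_{L^\infty(0,T;L^2)}+\|\nabla_x(u-v)\|_{L^2(0,T;L^2)}+\|\tau(h)-\bar\tau\|_{L^2(0,T;L^1)}\le CK^{-\alpha}
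\]
for some $\alpha>0$, where $v$ is the Rouse flow. The limit depends on the spring law only through the normalization in \eqref{hyp}. For example, the FENE spring with parameter $b$ has variance $b/(b+d+2)$. Long FENE chains therefore behave like Hookean chains with spring constant $(b+d+2)/b$, although $U'(0)=1$.

We next review earlier work. Barrett \& S\"uli constructed global weak solutions of $({\rm P}_A)$ for each fixed $K$ in \cite{BSF,BS}. Masmoudi \cite{Mas} treated the FENE dumbbell with $\eps=0$. In \cite{BS} the superlinear potentials were introduced as approximations of the Hookean potential, which the compactness argument there could not reach. The Hookean dumbbell with $\eps>0$ was later solved globally in two dimensions by Barrett \& S\"uli \cite{BS18} and La \cite{La}; for its macroscopic closure see Constantin \& Kliegl \cite{CK}. In three dimensions, D\k{e}biec \& S\"uli \cite{DS} obtained generalized solutions with a defect measure in the stress. Local strong solutions of the Oldroyd-B system go back to Guillop\'e \& Saut \cite{GS}. All of these results fix the chain. We know of no earlier result on the limit $K\to\infty$ of the coupled system.

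Without flow, a linear chain is a vector-valued Ginzburg--Landau lattice model. In the scalar case its Gaussian fluctuations were obtained in equilibrium by Zhu \cite{Zhu} and out of equilibrium by Chang \& Yau \cite{CY}. The mechanism is the Boltzmann--Gibbs principle of Brox \& Rost \cite{BR}; see Jara \& Menezes \cite{JM} for a quantitative approach to this principle. Two further difficulties arise here. The stress \eqref{kramers} is a difference of two terms of size $K$ and must be determined up to $o(1)$. Moreover, the chains are stretched by an unknown velocity gradient that is only square integrable.

The proof has three main steps.

\emph{Step 1.} We show that the Gaussian integration-by-parts formula holds in the slow modes up to an error of order $\sigma_A$, controlled by the entropy and the Fisher information alone. This is our form of the Boltzmann--Gibbs principle. It uses the fact that $\theta_i$ is a Stein kernel of $M_i$, a tool taken from normal approximation \cite{Chat,LNP}.

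\emph{Step 2.} We represent the Hookean solution as a mixture of Gaussians, truncate its logarithm at a radius $R$, and use the result to tilt the Maxwellian $M$ of the nonlinear chain.

\emph{Step 3.} We compare the weak solution with the tilted Maxwellian by the relative entropy method; cf.\ Yau \cite{Yau} and, for polymers, Jourdain, Leli\`evre, Le Bris \& Otto \cite{JLLO}. The truncation controls the stretching term. It produces a Gronwall coefficient of order $R^2$ and an error of order $e^{-cR^2}$. We balance the two by letting $R$ decrease in time, in the spirit of Yudovich \cite{Yud}.

We do not prove that the three-dimensional Hookean model has global weak solutions without defect. Beyond the lifespan of a strong solution, Theorem \ref{thm:global} identifies the limiting Fokker--Planck equation unconditionally, but it identifies the stress only under a uniform integrability condition. We also make no claim that the exponent $\alpha$ is optimal.

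The paper is organized as follows. Section \ref{sec:weak} defines weak solutions of $({\rm P}_A)$, and Section \ref{sec:hooke} studies $({\rm H})$. Section \ref{sec:est} contains the $K$-independent estimates, and Section \ref{sec:limit} the main theorem. Section \ref{sec:global} treats arbitrary data and times. Section \ref{sec:appl} gives applications and shows that the Lindeberg condition is necessary. Two existence results are proved in the appendices.

\section{The polymer model $({\rm P}_A)$}\label{sec:weak}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. The spaces $L^2_{\rm div}$ and $V$ are the closures of the solenoidal test fields in $L^2$ and $H^1_0$. Matrices carry the Frobenius norm. Throughout, $s>d+2$ and $f\in L^s((0,T)\times\Omega)$ are fixed.

Vectors in $\R^{Kd}$ are expanded in the basis $e_p$. Thus $q$ has components $\xi_p$, the gradient $\nabla_q$ has components $\partial_p:=\nabla_{\xi_p}$, and $(\nabla_xu)\xi$ has components $(\nabla_xu)\xi_p$. We put
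\[
|z|_A^2=\sum_p\lambda_p^{-1}|z_p|^2,\qquad |z|_G^2=\sum_p\lambda_p|z_p|^2,\qquad\text{so that}\quad|z\cdot z'|\le|z|_A|z'|_G .
\]
A \emph{density} is a function $h\ge0$ with $\av h=1$. We set $J=\nabla_qh/h$ and $J_x=\nabla_xh/h$ where $h>0$, and $J=J_x=0$ elsewhere. The entropy and the Fisher informations are
\[
H=H(h)=\av{h\log h},\qquad \Iq=\av{h|J|_A^2},\qquad \Ix=\av{h|J_x|^2}.
\]
We shall often use the entropy inequality: for any two densities $h$ and $\hat h$,
\begin{equation}\label{entineq}
\av{hF}\le\av{h\log(h/\hat h)}+\log\av{\hat he^F}.
\end{equation}

\begin{lemma}\label{lem:ibp}
We have $\av{\theta_i}=1$ and $\av{e^{z\cdot q_i}}\le e^{\Theta|z|^2/2}$ for $z\in\R^d$. If $h$ is a density with $H+\Iq<\infty$, and $B:\R^{Kd}\to\R^d$ is $C^1$ and bounded together with its gradient, then
\begin{equation}\label{ibp}
\av{h\,q_i\cdot B}=\av{\theta_i\nabla_{q_i}\cdot(hB)},\qquad \tau(h)=\sum_{p=1}^K\av{h\,J_p\otimes\xi_p}.
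\end{equation}
\end{lemma}

\begin{proof}
By definition, $\nabla(\theta_iM_i)=-q_iM_i$. Since $\theta_i\le\Theta$, it follows that $\theta_iM_i\le Ce^{-|q_i|^2/2\Theta}$. By monotonicity, $M_i$ also decays at a Gaussian rate. Both functions tend to zero at $\partial D_i$, so the following integrations by parts produce no boundary terms. First, $\av{\theta_i}=\av{|q_i|^2}/d=1$. Next,
\[
\frac{\rm d}{{\rm d}\rho}\av{e^{\rho z\cdot q_i}}=\rho|z|^2\av{\theta_ie^{\rho z\cdot q_i}}\le\Theta\rho|z|^2\av{e^{\rho z\cdot q_i}},
\]
which gives the exponential bound. By \eqref{entineq}, $\av{h|q|^2}<\infty$. With $h_n=\min(h,n)$ in place of $h$, integration by parts gives the first identity in \eqref{ibp}, and also
\[
\av{h_nU_i'\,q_i\otimes q_i}-\av{h_n}I=\av{\nabla_{q_i}h_n\otimes q_i}.
\]
Let $n\to\infty$, using monotone convergence for the trace of the first term and dominated convergence otherwise. Finally, sum over $i$ and change basis.
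\end{proof}

\begin{definition}\label{def:weak}
Let $u_0\in L^2_{\rm div}$, and let $h_0(x,\cdot)$ be a density with $H(h_0)\in L^1(\Omega)$. A \emph{weak solution} of $({\rm P}_A)$ is a pair $(u,h)$ with the following properties. We have $u\in L^\infty(0,T;L^2_{\rm div})\cap L^2(0,T;V)$, the function $h(t,x,\cdot)$ is a density for a.e.\ $(t,x)$, and $\sqrt h$ has weak derivatives in $(x,q)$. For a.e.\ $t$,
\begin{equation}\label{energy}
\tfrac12\|u(t)\|^2+k\int_\Omega H(h(t))+\int_0^t\Big[\nu\|\nabla_xu\|^2+k\int_\Omega(\Iq+\eps\Ix)\Big]\le\tfrac12\|u_0\|^2+k\int_\Omega H(h_0)+\int_0^t(f,u).
\end{equation}
For every solenoidal $w\in L^\infty(0,T;W^{1,\infty})\cap H^1(0,T;L^2)$ vanishing on $\partial\Omega$, and a.e.\ $t$,
\begin{equation}\label{weakns}
(u,w)\big|_0^t=\int_0^t\big[(u,\partial_tw)-((u\cdot\nabla_x)u,w)-\nu(\nabla_xu,\nabla_xw)-k(\tau(h),\nabla_xw)+(f,w)\big].
\end{equation}
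For every $\varphi\in C_c^\infty([0,T]\times\overline\Omega\times\R^{Kd})$ and a.e.\ $t$,
\begin{equation}\label{weakfp}
\int_\Omega\av{h\varphi}\Big|_0^t=\int_0^t\!\!\int_\Omega\Av{h\big[\partial_t\varphi+(u-\eps J_x)\cdot\nabla_x\varphi+((\nabla_xu)\xi-AJ)\cdot\nabla_q\varphi\big]}.
\end{equation}
\end{definition}

Identity \eqref{weakfp} extends to test functions that depend on $q$ only through $(\xi_1,\dots,\xi_N)$ and have compact support in these variables. To see this, multiply by a cut-off in $|q|/n$ and use dominated convergence.

\begin{proposition}\label{prop:exist}
For the springs considered in \cite{BSF} and \cite{BS}, and for all $K$, $A$, $\eps$, $u_0$ and $h_0$, the solutions constructed in those papers are weak solutions in the sense of Definition \ref{def:weak}.
\end{proposition}

This is the existence theorem of \cite{BSF,BS}, except that the energy inequality is stated there with weaker constants. Appendix \ref{app:A} shows that the same construction gives \eqref{energy}.

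\section{The Hookean model $({\rm H})$}\label{sec:hooke}

Let $\mathbb E_T$ be the space of solenoidal fields in $W^{1,s}(0,T;L^s)\cap L^s(0,T;W^{2,s})$ that vanish on $\partial\Omega$. It embeds compactly in $C([0,T];C^1(\overline\Omega))$. A \emph{strong solution} of $({\rm H})$ is a solution with $v\in\mathbb E_T$.

\begin{theorem}\label{thm:strong}
Let $v_0\in V\cap W^{2,s}$, $\beps\ge0$ and $\sum_p\bl_p<\infty$. Then $({\rm H})$ has a strong solution on $[0,T_0]$ for some $T_0\in(0,T]$. If $d=2$ and $\beps>0$, one can take $T_0=T$.
\end{theorem}

The proof is given in Appendix \ref{app:B}. Here we study the Hookean Fokker--Planck equation for a given $v\in\mathbb E_T$.

Let $X_t$ solve ${\rm d}X=v(t,X)\dd t+\sqrt{2\beps}\dd W$, with normal reflection at $\partial\Omega$ \cite{LS} and with $X_0$ uniformly distributed. Since $v$ is solenoidal and vanishes on $\partial\Omega$, each $X_t$ is uniformly distributed. Let $F(t,t')$ be the fundamental matrix of $\dot F=\nabla_xv(t,X_t)F$. Let $S_\mu(t)$ solve
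\[
\dot S=(\nabla_xv)S+S(\nabla_xv)^{\rm T}-\tfrac2\mu(S-I),\qquad S(0)=I,
\]
along $X$, and put $S_0=I$. Then
\begin{align*}
S_\mu(t)&=e^{-2t/\mu}(FF^{\rm T})(t,0)+\int_0^t\tfrac2\mu e^{-2(t-t')/\mu}(FF^{\rm T})(t,t')\dd t'\\
&=I+\int_0^te^{-2(t-t')/\mu}F(t,t')(\nabla_xv+\nabla_xv^{\rm T})(t',X_{t'})F(t,t')^{\rm T}\dd t'.
\end{align*}
The first formula is a convex combination of positive matrices of determinant one. The two formulas give, for all $\mu,\mu'\ge0$,
\begin{equation}\label{Sbounds}
C^{-1}I\le S_\mu\le CI,\qquad \tr S_\mu\ge d,\qquad|S_\mu-S_{\mu'}|\le C|\mu-\mu'|,
\end{equation}
where $C$ depends only on $T$ and $\|\nabla_xv\|_{L^\infty}$.

Fix positive $\lambda_1,\dots,\lambda_N$ with sum at most $\Lambda$. For $\xi\in\R^{Nd}$ put $r=|\xi|_G$, and let $\gamma$ be the standard Gaussian measure on $\R^{Nd}$. Define
\begin{equation}\label{gdef}
g(t,x,\xi)=\mathbb E\Big[\prod_{p\le N}(\det S_{\lambda_p}(t))^{-1/2}\exp\big(\tfrac12\xi_p\cdot(I-S_{\lambda_p}(t)^{-1})\xi_p\big)\,\Big|\,X_t=x\Big],\qquad\ell=\log g .
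\end{equation}
Thus $g\gamma$ is a mixture of centred Gaussian measures with covariances ${\rm diag}(S_{\lambda_p})$.

\begin{lemma}\label{lem:ref}
We have $\Sigma_\mu(t,x)=\mathbb E[S_\mu(t)\,|\,X_t=x]$, and $g\gamma$ solves \eqref{hfp} with relaxation times $\lambda_p$ and initial datum $\gamma$. Equivalently, with $B:=(\nabla_xv)\xi-A\nabla_\xi\ell$,
\begin{equation}\label{hjb}
\partial_t\ell+v\cdot\nabla_x\ell=\beps(\Delta_x\ell+|\nabla_x\ell|^2)+\xi\cdot B-\nabla_\xi\cdot B-B\cdot\nabla_\xi\ell,\qquad\ell(0)=0 .
\end{equation}
Locally in $\xi$, the function $\ell$ and its $\xi$-derivatives belong to $W^{1,s}((0,T)\times\Omega)$, with values in the continuous functions of $\xi$. If $\beps>0$, they also belong in this sense to $L^s(0,T;W^{2,s})$ and satisfy the Neumann condition. With $C$ depending only on $v$, $T$ and $\Lambda$,
\begin{equation}\label{lbounds}
|\ell|+|\nabla_\xi^2\ell|\le C(1+r^2),\qquad|\partial_p\ell|\le C\lambda_p|\xi_p|,\qquad|\nabla_\xi\ell|_A+|B|_G\le Cr .
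\end{equation}
If $\beps=0$, there is $m\in L^s((0,T)\times\Omega)$, depending only on $v$, such that
\begin{equation}\label{lx}
|\nabla_x\ell|\le C\,m\,(1+r^2).
\end{equation}
\end{lemma}

\begin{proof}
Along each path, the Gaussian density with covariance ${\rm diag}(S_{\lambda_p}(t))$ solves \eqref{hfp} with the terms $v\cdot\nabla_x$ and $\beps\Delta_x$ omitted. If $\beps=0$, then $X$ is the flow of $v$ and the equations follow at once.

Let $\beps>0$ and fix $\xi$. Multiply the pathwise density by $\zeta(t,X_t)$, where $\zeta\in C^{1,2}$ satisfies the Neumann condition, and apply It\^o's formula. This shows that $g(\cdot,\cdot,\xi)$ is a bounded very weak solution of a Neumann problem for $\partial_t+v\cdot\nabla_x-\beps\Delta_x$, whose right-hand side consists of the bounded $\xi$-derivative terms. Such solutions are unique by duality, so $g(\cdot,\cdot,\xi)$ is the maximal-regularity solution in $L^s$. The same argument applies to $S_\mu$ and to all $\xi$-derivatives of $g$. Sobolev embedding in $\xi$ then gives the stated regularity. Equation \eqref{hjb} follows by substitution.

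Put $\mathsf N={\rm diag}(I-S_{\lambda_p}^{-1})$. By \eqref{Sbounds}, its blocks and the numbers $\log\det S_{\lambda_p}$ are $O(\lambda_p)$. Let $\mathbb E^*$ denote the conditional expectation in \eqref{gdef} reweighted by its integrand. Then
\[
\nabla_\xi\ell=\mathbb E^*[\mathsf N\xi],\qquad\nabla_\xi^2\ell=\mathbb E^*[\mathsf N]+{\rm Cov}^*(\mathsf N\xi),
\]
and \eqref{lbounds} follows.

For $\beps=0$, differentiate \eqref{ob} in $x$ and integrate along the flow to get
\[
|\nabla_x\Sigma_\mu|(t,X_t)\le C\int_0^te^{-2(t-t')/\mu}|\nabla_x^2v|(t',X_{t'})\dd t'\le C\mu\,m(t,X_t).
\]
Here $m$ is the Hardy--Littlewood maximal function in time of $|\nabla^2_xv|$ along trajectories. It lies in $L^s$ because the flow preserves volume. This gives \eqref{lx}.
\end{proof}

From now on $\bar\phi_n$ denotes the solution $g\gamma$ that corresponds to $\bl_1,\dots,\bl_n$.

\section{$K$-independent entropy estimates}\label{sec:est}

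In this section $h$ is a density on $D$ with $H+\Iq<\infty$, and $C$ depends only on $d$ and $\Theta$. Define
\[
Y_{pp'}=\sum_{i=1}^K(1-\theta_i)\,e_p(i)\,e_{p'}(i),\qquad Y^2=\sum_{p,p'=1}^K\lambda_p\lambda_{p'}Y_{pp'}^2 .
\]

\begin{lemma}\label{lem:mom}
Let $P\subset\{1,\dots,K\}$ be nonempty, $\Lambda_P=\sum_{p\in P}\lambda_p$ and $r_P^2=\sum_{p\in P}\lambda_p|\xi_p|^2$. Then
\begin{gather}
\Av{\exp\big(r_P^2/(4d\Theta\Lambda_P)\big)}\le\sqrt2,\qquad\av{h\,r_P^2}\le C\Lambda_P(1+H),\label{mom}\\
\Big|\sum_{p\in P}\av{hJ_p\otimes\xi_p}\Big|^2\le C\Lambda_P(1+H)\,\Iq,\qquad\av{hY^2}\le4\sigma_A^2(1+H).\label{mom2}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that real functions $Z_j$ satisfy $\av{e^{zZ_j}}\le e^{a_jz^2/2}$ for all $z\in\R$. Averaging over a Gaussian $z$ gives $\av{e^{Z_j^2/4a_j}}\le\sqrt2$. With $a=\sum_ja_j$, convexity and \eqref{entineq} yield
\[
\Av{\exp\big(\textstyle\sum_jZ_j^2/4a\big)}\le\sqrt2,\qquad\Av{h\textstyle\sum_jZ_j^2}\le4a(1+H).
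\]
The springs are independent under $M$. By Lemma \ref{lem:ibp}, each coordinate of $\sqrt{\lambda_p}\,\xi_p$ therefore qualifies with $a_j=\Theta\lambda_p$. This proves \eqref{mom}, and the first bound in \eqref{mom2} follows by the Cauchy--Schwarz inequality. Likewise, $\sqrt{\lambda_p\lambda_{p'}}\,Y_{pp'}$ qualifies with $a_j=\lambda_p\lambda_{p'}\sum_i\varsigma_i^2e_p(i)^2e_{p'}(i)^2$. The sum of these numbers over $p,p'$ is $\sum_i\varsigma_i^2G_{ii}^2=\sigma_A^2$.
\end{proof}

The next lemma is the key estimate. Its left-hand side vanishes for Hookean springs.

\begin{lemma}\label{lem:BG}
Let $0<\eta\le1$ and $\lambda_N\ge\eta$, and write $\xi=(\xi_1,\dots,\xi_N)$. If $B\in C^1(\R^{Nd};\R^{Nd})$ is bounded together with its gradient, then
\[
\Big|\Av{h\,(\xi\cdot B-\nabla_\xi\cdot B)}-\sum_{p\le N}\av{h\,J_p\cdot B_p}\Big|\le C\,\frac{\sigma_A}\eta\,\sqrt{1+H}\,\Big(\sqrt{\Iq}\,\|B\|_\infty+\|\nabla_\xi B\|_\infty\Big).
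\]
\end{lemma}

\begin{proof}
We have $\nabla_{q_i}=\sum_{p'}e_{p'}(i)\partial_{p'}$, so \eqref{ibp} gives
\[
\av{h\,\xi_p\cdot B_p}=\sum_ie_p(i)\av{\theta_i\nabla_{q_i}\cdot(hB_p)}=\av{\partial_p\cdot(hB_p)}-\sum_{p'\le K}\av{Y_{pp'}\,\partial_{p'}\cdot(hB_p)} .
\]
The difference to be estimated thus equals
\[
-\Big\langle h\sum_{p\le N}\sum_{p'\le K}Y_{pp'}\,(J_{p'}\cdot B_p+\partial_{p'}\cdot B_p)\Big\rangle .
\]
Since $\partial_{p'}\cdot B_p=0$ for $p'>N$, the double sum is bounded in modulus by
\[
Y\big(\eta^{-1/2}|J|_A|B|+\sqrt d\,\eta^{-1}|\nabla_\xi B|\big).
\]
We conclude by the Cauchy--Schwarz inequality and \eqref{mom2}.
\end{proof}

Taking $h=1$ gives a central limit theorem by Stein's argument.

\begin{lemma}\label{lem:clt}
With $N$ and $\eta$ as above, every bounded Lipschitz function $F$ on $\R^{Nd}$ satisfies
\[
\Big|\av{F(\xi)}-\int F\dd\gamma\Big|\le C\sigma_A\,\eta^{-1}\,{\rm Lip}(F).
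\]
\end{lemma}

\begin{proof}
Let $P_t$ be the Ornstein--Uhlenbeck semigroup and put $B=\int_0^\infty\nabla P_tF\dd t$. Then $\xi\cdot B-\nabla\cdot B=F-\int F\dd\gamma$ and $|B|\le{\rm Lip}(F)$. Moreover,
\[
\nabla^2P_tF(\xi)=\frac{e^{-2t}}{\sqrt{1-e^{-2t}}}\int\nabla F\big(e^{-t}\xi+\sqrt{1-e^{-2t}}\,y\big)\otimes y\dd\gamma(y).
\]
By Bessel's inequality, the last integral has norm at most ${\rm Lip}(F)$. Hence $|\nabla B|\le{\rm Lip}(F)$, and Lemma \ref{lem:BG} applies.
\end{proof}

\section{Passage to the limit: convergence to the Hookean model}\label{sec:limit}

We can now prove the central result of the paper.

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$ and $\beps\in[0,1]$, and let $v$ be a strong solution of $({\rm H})$ on $[0,T]$. There are constants $\alpha>0$ and $C$, depending only on $\Theta$, on $v$ and on the data of $({\rm H})$, with the following property.

Let $(u,h)$ be a weak solution of $({\rm P}_A)$, for any $K$, any $A$ and any springs satisfying \eqref{hyp}. If $\beps>0$, assume that $\eps=\beps$. Let $\sigma>0$ satisfy $\sigma\ge\sigma_A$, and suppose that
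\begin{equation}\label{delta}
\delta:=\|u_0-v_0\|^2+\int_\Omega H(h_0)+|\eps-\beps|+\sum_p|\lambda_p-\bl_p|+\sigma+\sum_p\min(\bl_p,\sigma^{1/4})\le1 .
\end{equation}
Then
\begin{equation}\label{main}
\esssup_{t\in(0,T)}\|u-v\|^2+\int_0^T\Big(\|\nabla_x(u-v)\|^2+\|\tau(h)-\bar\tau\|_{L^1(\Omega)}^2\Big)\dd t\le C\delta^\alpha .
\end{equation}
Moreover, let $n\le K$ with $\bl_n>0$, and let $F$ be bounded and Lipschitz on $\R^{nd}$. Then, with a constant $C_F$ that depends in addition on $n$ and $F$,
\begin{equation}\label{main2}
\esssup_{t\in(0,T)}\Big\|\av{h\,F(\xi_1,\dots,\xi_n)}-\int F\dd\bar\phi_n\Big\|^2\le C_F\,\delta^\alpha .
\end{equation}
\end{theorem}

By dominated convergence, the last term in \eqref{delta} tends to zero with $\sigma$. By Theorem \ref{thm:strong}, the theorem applies for every $T$ when $d=2$ and $\beps>0$.

\begin{proof}
We divide the proof into eight steps.

\emph{Step 1: set-up.} Since $\delta\le1$, we have $\sum_p\lambda_p\le\Lambda:=1+\sum_p\bl_p$, and \eqref{energy} gives
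\begin{equation}\label{apriori}
\esssup_t\Big(\|u\|^2+\int_\Omega H\Big)+\int_0^T\Big(\|\nabla_xu\|^2+\int_\Omega\Iq\Big)\le C .
\end{equation}
With \eqref{mom2}, this bounds the left-hand side of \eqref{main} by a constant. We may therefore assume that $\delta$ is as small as we please.

Put $\eta=\sigma^{1/4}$, and let $N$ be the number of indices with $\lambda_p\ge\eta$. Then
\begin{equation}\label{slow}
N\le\Lambda/\eta,\qquad\sum_{p>N}\lambda_p\le\sum_p\min(\lambda_p,\eta)\le\delta .
\end{equation}
We write $\xi=(\xi_1,\dots,\xi_N)$, $r=|\xi|_G$ and $\nabla=\nabla_\xi$; thus $|\xi|\le\eta^{-1/2}r$. Let $g$, $\ell$ and $B$ be as in Lemma \ref{lem:ref}. They are built from the limit velocity $v$ and the relaxation times $\lambda_1,\dots,\lambda_N$ of the chain.

Let $\chi_0:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a radius $R=R(t)\ge1$, specified below, define
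\[
\chi=\chi_0(r/R),\qquad\varphi=\chi\ell,\qquad Z=\av{e^\varphi},\qquad\hat h=e^\varphi/Z,\qquad Q=\sum_{p\le N}\partial_p\varphi\otimes\xi_p .
\]
We have $|\nabla r|_A=1$ and $|\nabla^2r|\le C/r$. Hence \eqref{lbounds} and \eqref{slow} give
\begin{equation}\label{phib}
|\nabla\varphi|_A\le Cr,\quad|Q|\le Cr^2,\quad|\varphi|+|\nabla^2\varphi|\le CR^2,\quad|\chi B|+|\nabla(\chi B)|\le C\eta^{-1}R^2 .
\end{equation}
By \eqref{Sbounds} and the argument for \eqref{mom}, there is $c_0\in(0,1]$ such that
\begin{equation}\label{gauss}
\av{e^{2c_0r^2}}+\int e^{2c_0r^2}(1+g)\dd\gamma\le C .
\end{equation}
The three functions
\begin{equation}\label{three}
e^\varphi-1,\qquad(e^\varphi-1)\,e^{2c_0r^2},\qquad Qe^\varphi
\end{equation}
vanish for $r\ge2R$. By \eqref{phib}, their Lipschitz constants in $\xi$ are at most $C\eta^{-1/2}e^{C_1R^2}$ for some constant $C_1\ge1$.

Let $\varkappa(t)=1$ if $\beps>0$, and $\varkappa(t)=1+\|m(t)\|_{L^3}^2$ if $\beps=0$. In both cases $\varkappa\in L^1(0,T)$. For a constant $\beta>0$, to be fixed in Step 7, set
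\begin{equation}\label{R}
R(t)^2=R_0^2\exp\Big(-\beta\int_0^t\varkappa\Big),\qquad R_0^2=\frac{\log(1/\delta)}{2(C_1+1)},\qquad\varrho(t)=e^{-c_0R(t)^2}.
\end{equation}
We take $\delta$ so small that $R(T)\ge1$. Until Step 7, constants denoted by $C$ do not depend on $\beta$. The choice of $R_0$ ensures that
\begin{equation}\label{small}
\delta^{1/2}e^{C_1R_0^2}=e^{-R_0^2}\le\varrho(t).
\end{equation}

\emph{Step 2: the comparison density.} By Lemma \ref{lem:clt} and \eqref{small}, the $M$-average and the $\gamma$-average of each function in \eqref{three} differ by at most $C\sigma\eta^{-3/2}e^{C_1R^2}\le C\varrho$. Furthermore, $e^\varphi\le1+g$ everywhere, and $e^\varphi=g$ for $r\le R$. We also have
\[
\int g\dd\gamma=1,\qquad\int g\,\partial_p\ell\otimes\xi_p\dd\gamma=\int g\,(\xi_p\otimes\xi_p-I)\dd\gamma=\Sigma_{\lambda_p}-I .
\]
By \eqref{gauss}, the region $r\ge R$ contributes $O(\varrho)$ to the $\gamma$-averages of $e^\varphi$, $g$, $Qe^\varphi$ and $g\sum_p\partial_p\ell\otimes\xi_p$. Jensen's inequality gives $Z\ge e^{\av\varphi}\ge1/C$. Finally, by \eqref{Sbounds} and \eqref{slow},
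\[
\Big|\bar\tau-\sum_{p\le N}(\Sigma_{\lambda_p}-I)\Big|\le C\sum_p|\lambda_p-\bl_p|+C\sum_{p>N}\lambda_p\le C\delta .
\]
Altogether, uniformly in $x$,
\begin{equation}\label{comp}
\av{\hat he^{2c_0r^2}}\le C,\qquad|\log Z|+|\av{\hat hQ}-\bar\tau|\le C\varrho .
\end{equation}

Introduce the local relative entropy and the relative Fisher information
\[
\cH=\av{h\log(h/\hat h)}=H-\av{h\varphi}+\log Z\ge0,\qquad\mathcal J=\av{h\,|J-\nabla_q\varphi|_A^2}.
\]
Applying \eqref{entineq} to $c_0r^21_{r\ge R}$ and using \eqref{comp}, we find
\begin{equation}\label{tail}
c_0\av{h\,r^21_{r\ge R}}\le\cH+\av{\hat he^{c_0r^2}1_{r\ge R}}\le\cH+C\varrho .
\end{equation}
Next, let $|F|\le(1+r^2)1_{r\le2R}$. By \eqref{comp}, $\log\av{\hat he^{z(F-\av{\hat hF})}}\le Cz^2$ for $|z|\le c_0/2$. Inequality \eqref{entineq} with $|z|=\min(c_0/2,\sqrt\cH)$ gives $|\av{(h-\hat h)F}|\le C(\sqrt\cH+\cH)$; this is the weighted Pinsker inequality of Bolley \& Villani \cite{BV}. The left-hand side is also at most $CR^2$. Treating the cases $\cH\le1$ and $\cH>1$ separately, we obtain
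\begin{equation}\label{pinsker}
|\av{(h-\hat h)F}|^2\le CR^2\,\cH .
\end{equation}

\emph{Step 3: the relative energy inequality.} Put $w=u-v$ and
\[
y(t)=\tfrac12\|w(t)\|^2+k\int_\Omega\cH(t).
\]
The function $y$ is bounded, and $y(0)\le C\delta$ because $\varphi(0)=0$. Combine \eqref{energy}, identity \eqref{weakns} with test function $v$, and the momentum equation of $({\rm H})$ multiplied by $w$. For a.e.\ $t$ this yields
\begin{multline*}
\Big[\tfrac12\|w\|^2+k\int_\Omega H\Big]_0^t+\int_0^t\Big[\nu\|\nabla_xw\|^2+k\int_\Omega(\Iq+\eps\Ix)\Big]\\
\le\int_0^t\!\!\int_\Omega\big[-((w\cdot\nabla_x)v)\cdot w+k\,\tau(h):\nabla_xv+k\,\bar\tau:\nabla_xw\big].
\end{multline*}
The regularity stated in Lemma \ref{lem:ref} allows us, by mollification, to use $\varphi$ in \eqref{weakfp}. Subtract $k$ times that identity and use \eqref{hjb} and \eqref{comp}. The result is
\begin{equation}\label{master}
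y(t)+\nu\int_0^t\|\nabla_xw\|^2\le C\varrho(t)+C\int_0^ty+k\int_0^t\!\!\int_\Omega({\rm T}_1+{\rm T}_2+{\rm T}_3+{\rm T}_4),
\end{equation}
where
\begin{align*}
{\rm T}_1&=-\Iq+\tau(h):\nabla_xv+\Av{h\big[(AJ-(\nabla_xv)\xi)\cdot\nabla\varphi-\chi(\xi\cdot B-\nabla\cdot B-B\cdot\nabla\ell)\big]},\\
{\rm T}_2&=-\eps\Ix+\Av{h\big[(\eps J_x-w)\cdot\nabla_x\varphi-\beps\chi(\Delta_x\ell+|\nabla_x\ell|^2)\big]},\\
{\rm T}_3&=(\bar\tau-\av{hQ}):\nabla_xw,\\
{\rm T}_4&=-\av{h\,\ell\,\partial_t\chi}.
\end{align*}

\emph{Step 4: the configurational term.} By \eqref{ibp}, the first two terms of ${\rm T}_1$ equal
\[
\sum_{p\le K}\Av{h\big(-\lambda_p^{-1}|J_p|^2+J_p\cdot(\nabla_xv)\xi_p\big)}.
\]
By Young's inequality, \eqref{mom} and \eqref{slow}, the modes $p>N$ contribute at most
\[
-\tfrac12\sum_{p>N}\lambda_p^{-1}\av{h|J_p|^2}+C\delta(1+H).
\]
For the remaining modes put $J'=(J_1,\dots,J_N)$. Lemma \ref{lem:BG}, applied to $\chi B$, and \eqref{phib} give
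\[
\Av{h\chi(\xi\cdot B-\nabla\cdot B)}=\Av{h(\chi J'\cdot B+B\cdot\nabla\chi)}+O\big(\sigma\eta^{-2}R^2(1+H+\Iq)\big).
\]
Here $\sigma\eta^{-2}R^2=\sigma^{1/2}R^2\le e^{-R_0^2}$ by \eqref{small}. Up to this error, the rest of ${\rm T}_1$ is $\av{hE}$, where
\[
E=-|J'|_A^2+J'\cdot A\nabla\varphi+(J'-\nabla\varphi)\cdot(\nabla_xv)\xi-\chi(J'-\nabla\ell)\cdot B-B\cdot\nabla\chi .
\]
For $r<R$ we have $\chi=1$ and $\varphi=\ell$, and the definition of $B$ gives exactly $E=-|J'-\nabla\ell|_A^2$. For $r\ge R$, the bounds \eqref{lbounds} and \eqref{phib} give
\[
E\le-|J'|_A^2+Cr|J'|_A+Cr^2\le-\tfrac12|J'-\nabla\varphi|_A^2+Cr^2 .
\]
With \eqref{tail}, we conclude that
\begin{equation}\label{T1}
{\rm T}_1\le-\tfrac12\mathcal J+C\cH+C\varrho+Ce^{-R_0^2}(1+H+\Iq).
\end{equation}

\emph{Step 5: the centre-of-mass term.} Suppose first that $\eps=\beps>0$. Integrate the term containing $\Delta_x\ell$ by parts, using the Neumann condition and the fact that $\chi$ does not depend on $x$. Since $\av{hJ_x}=\nabla_x\av h=0$, we obtain
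\begin{align*}
\int_\Omega{\rm T}_2=\int_\Omega\Big\langle h\Big[&\chi\big(w\cdot(J_x-\nabla_x\ell)-\eps|J_x-\nabla_x\ell|^2\big)\\
&+(1-\chi)\big(w\cdot J_x-\eps|J_x|^2\big)\Big]\Big\rangle\le\frac{\|w\|^2}{4\beps}.
\end{align*}
Now let $\beps=0$, so that $\eps\le\delta$. We have $\av{\hat h\nabla_x\varphi}=\nabla_x\log Z$, which is orthogonal to $w$ in $L^2(\Omega)$. By Young's inequality, \eqref{lx} and \eqref{pinsker},
\[
\int_\Omega{\rm T}_2\le\frac\eps4\int_\Omega\av{h|\nabla_x\varphi|^2}-\int_\Omega w\cdot\av{(h-\hat h)\nabla_x\varphi}\le C\delta R^4\|m\|^2+CR\,\|w\|_{L^6}\|m\|_{L^3}\,y^{1/2}.
\]
In both cases, therefore,
\begin{equation}\label{T2}
k\int_\Omega{\rm T}_2\le\frac\nu4\|\nabla_xw\|^2+C\varkappa\,(R^2y+\varrho).
\end{equation}

\emph{Step 6: the stretching term and the moving cut-off.} By \eqref{phib}, \eqref{comp} and \eqref{pinsker},
\begin{equation}\label{Qest}
\|\bar\tau-\av{hQ}\|^2\le C(R^2y+\varrho).
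\end{equation}
Hence $k\int_\Omega{\rm T}_3\le\frac\nu4\|\nabla_xw\|^2+C(R^2y+\varrho)$. From \eqref{R} we get $|\ell\,\partial_t\chi|\le C\beta\varkappa\,r^21_{r\ge R}$. So $\int_\Omega{\rm T}_4\le C\beta\varkappa(y+\varrho)$ by \eqref{tail}.

\emph{Step 7: Gronwall's inequality.} Insert these bounds in \eqref{master}. The last term of \eqref{T1} is controlled by \eqref{apriori}, and $\varrho$ is nondecreasing. For a.e.\ $t$ we obtain
\begin{equation}\label{gron}
y(t)+\frac12\int_0^t\Big(\nu\|\nabla_xw\|^2+k\int_\Omega\mathcal J\Big)\le C(1+\beta)\varrho(t)+C_2\int_0^t\varkappa\,(R^2+\beta)\,y,
\end{equation}
with $C_2$ independent of $\beta$. We now fix $\beta=2C_2/c_0$. Since $(R^2)'=-\beta\varkappa R^2$,
\[
C_2\int_{t'}^t\varkappa\,(R^2+\beta)\le\tfrac12c_0R(t')^2+C .
\]
Gronwall's lemma then gives
\[
y(t)\le C\varrho(t)+C\int_0^t\varkappa\,R^2e^{-c_0R^2/2}\le Ce^{-c_0R(T)^2/4}.
\]
By \eqref{R}, $R(T)^2$ is a fixed positive multiple of $\log(1/\delta)$, and $R^2\le C\log(1/\delta)$. Returning to \eqref{gron}, we find $\alpha\in(0,1]$ such that
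\begin{equation}\label{final}
\esssup_t\,(R^2y+\varrho)+\int_0^T\Big(\|\nabla_xw\|^2+\int_\Omega\mathcal J\Big)\le C\delta^\alpha .
\end{equation}

\emph{Step 8: the stress and the distribution.} By \eqref{ibp} and \eqref{mom},
\[
|\tau(h)-\av{hQ}|=\Big|\sum_{p\le K}\Av{h\,(J_p-\partial_p\varphi)\otimes\xi_p}\Big|\le C\sqrt{\mathcal J}\sqrt{1+H}.
\]
Together with \eqref{apriori}, \eqref{Qest} and \eqref{final}, this proves \eqref{main}.

For \eqref{main2} we may assume that $\delta$ is so small that $\lambda_n\ge\eta$. Pinsker's inequality gives $|\av{(h-\hat h)F}|^2\le C_F\cH$. Lemma \ref{lem:clt}, applied to $Fe^\varphi$ as in Step 2, gives $|\av{\hat hF}-\int Fg\dd\gamma|\le C_F\varrho$. By \eqref{Sbounds}, replacing $\lambda_p$ by $\bl_p$ for $p\le n$ changes $\int Fg\dd\gamma$ by at most $C_F\delta$. Thus \eqref{main2} follows from \eqref{final}.
\end{proof}

\section{Arbitrary data and arbitrary times}\label{sec:global}

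The kinetic part of the limit requires neither well-prepared data nor a strong solution.

\begin{theorem}\label{thm:global}
Let $d\in\{2,3\}$ and fix $\eps=\beps>0$. Let $(u_j,h_j)$ be weak solutions of problems $({\rm P}_{A_j})$ whose springs satisfy \eqref{hyp} with a common $\Theta$. Suppose that
\[
\sigma_{A_j}\to0,\qquad\sum_p|\lambda_p^{(j)}-\bl_p|\to0,\qquad\sup_j\Big(\|u_{0,j}\|^2+\int_\Omega H(h_{0,j})\Big)<\infty .
\]
Then the following hold along a subsequence.
\begin{enumerate}
\item[(i)] The velocities $u_j$ converge to a field $u$, strongly in $L^2(0,T;L^2)$ and weakly in $L^2(0,T;V)$. The stresses $\tau(h_j)$ converge weakly as measures, and the limits satisfy \eqref{ns} in the sense of distributions.
\item[(ii)] For each $n$ with $\bl_n>0$ and a.e.\ $(t,x)$, the law of $(\xi_1,\dots,\xi_n)$ under $h_j(t,x,\cdot)M$ converges weakly to a probability measure $\phi_n(t,x)$. This measure solves \eqref{hfp} on $(0,T)$ in the sense of distributions, with velocity $u$.
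\item[(iii)] Suppose that $\lim_{R\to\infty}\limsup_j\int_0^T\!\int_\Omega\av{h_j|\xi_p|^21_{|\xi_p|\ge R}}=0$ for each $p$ with $\bl_p>0$. Then
\[
\tau(h_j)\to\sum_{p:\,\bl_p>0}\Big(\int\xi_p\otimes\xi_p\dd\phi_p-I\Big)\qquad\text{in }L^1((0,T)\times\Omega).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{energy}, the bounds \eqref{apriori} hold and $\int_0^T\!\int_\Omega\Ix$ is bounded. By \eqref{mom2}, $\tau(h_j)$ is bounded in $L^2(0,T;L^1)$. Hence $\partial_tu_j$ is bounded in $L^2(0,T;(V\cap H^3)')$, and (i) follows from the Aubin--Lions lemma.

Let $F\in C_c^\infty(\R^{nd})$. The functions $\av{h_jF}$ are bounded in $L^\infty$ and in $L^2(0,T;H^1)$. By \eqref{weakfp}, their time derivatives are bounded in $L^2(0,T;(H^1)')$. A diagonal subsequence therefore converges a.e.\ for all $F$ in a countable dense set, and this defines measures $\phi_n(t,x)$. They have mass one for a.e.\ $(t,x)$, by \eqref{mom} and Fatou's lemma. Lemma \ref{lem:BG} with $B=A_j\nabla_\xi F$ gives
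\[
\av{h_jA_jJ\cdot\nabla_\xi F}-\sum_{p\le n}\frac1{\lambda_p^{(j)}}\Av{h_j(\xi_p\cdot\partial_pF-\Delta_{\xi_p}F)}\to0\qquad\text{in }L^1((0,T)\times\Omega).
\]
The drag term in \eqref{weakfp} is the product of $\nabla_xu_j$, which converges weakly in $L^2$, and $\sum_p\av{h_j\partial_pF\otimes\xi_p}$, which converges strongly in $L^2$. The other terms pass to the limit directly. This proves (ii).

For (iii), by \eqref{mom2} the modes $p>n$ contribute at most $C(\sum_{p>n}\lambda_p^{(j)})^{1/2}$ to the $L^1$ norm of the stress. It therefore suffices to treat a single $p$ with $\bl_p>0$. Let $\chi=\chi_0(|\xi_p|/R)$. By Lemma \ref{lem:BG} and (ii),
\[
\av{h_j\chi J_p\otimes\xi_p}\to\int\big(\chi\,\xi_p\otimes\xi_p-\chi I-\partial_p\chi\otimes\xi_p\big)\dd\phi_p\qquad\text{in }L^1 .
\]
The $L^1$ norm of $\av{h_j(1-\chi)J_p\otimes\xi_p}$ is at most $C(\int_0^T\!\int_\Omega\av{h_j|\xi_p|^21_{|\xi_p|\ge R}})^{1/2}$. It remains to let $R\to\infty$.
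\end{proof}

\section{The Rouse and Oldroyd-B fluids}\label{sec:appl}

In this section $u_0=v_0$ and $h_0=1$, and $v$ is a strong solution of the limit model indicated. In the first two corollaries the springs are identical, with any fixed law satisfying \eqref{hyp}. In those corollaries we also assume that either $\eps=\beps>0$, or $\beps=0$ and $\eps\le1/K$.

\begin{corollary}[Linear chains]\label{cor:rouse}
Let $A=\frac{(K+1)^2}{\pi^2\lambda_*}\,{\rm tridiag}[-1,2,-1]$ and $\bl_p=\lambda_*/p^2$. Then, for large $K$, the left-hand sides of \eqref{main} and \eqref{main2} are $O(K^{-\alpha})$ for some $\alpha>0$.
\end{corollary}

\begin{proof}
We have
\[
G_{ii}=\frac{\pi^2\lambda_*\,i(K+1-i)}{(K+1)^3},\qquad\lambda_p=\frac{\pi^2\lambda_*}{4(K+1)^2}\,\sin^{-2}\frac{p\pi}{2(K+1)} .
\]
Thus we can take $\sigma=CK^{-1/2}$. Since $0\le\sin^{-2}z-z^{-2}\le1$ on $(0,\pi/2]$, we get $\sum_p|\lambda_p-\bl_p|\le C/K$. Finally, $\sum_p\min(\bl_p,\eta)\le C\sqrt\eta$. Hence $\delta\le CK^{-1/16}$.
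\end{proof}

A linear chain whose beads have friction coefficients $\zeta_0,\dots,\zeta_K$ has the tridiagonal Rouse matrix $A^\zeta$ with $A^\zeta_{ii}=\zeta_{i-1}^{-1}+\zeta_i^{-1}$ and $A^\zeta_{i,i+1}=-\zeta_i^{-1}$. Two large beads joined by a long light chain form the molecule that the dumbbell is meant to describe.

\begin{corollary}[Oldroyd-B]\label{cor:ob}
Let $\zeta_0=\zeta_K=K^2$, let $\zeta_i=1$ for $0<i<K$, and put $A=\frac{K^3}{2\lambda_*}A^\zeta$. Then the conclusion of Corollary \ref{cor:rouse} holds with $\bl=(\lambda_*,0,0,\dots)$. The limit is thus the Hookean dumbbell, and $(v,\bar\tau)$ solves the Oldroyd-B system.
\end{corollary}

\begin{proof}
Put $z_i=\zeta_0+\dots+\zeta_{i-1}$. For $i\le j$, the $(i,j)$ entry of $(A^\zeta)^{-1}$ is $z_i(z_{K+1}-z_j)/z_{K+1}$. Hence $G_{ij}=\lambda_*K^{-1}(1+O(1/K))$ uniformly in $i$ and $j$. It follows that $\sigma_A\le CK^{-1/2}$. Since $K^{-1}\sum_{i,j}G_{ij}\le\lambda_1\le\tr G$, both $\lambda_1$ and $\tr G$ equal $\lambda_*+O(1/K)$. Therefore $\delta\le CK^{-1/8}$.
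\end{proof}

The same theorem justifies the approximation proposed in \cite{BS}. There, $U(z)=z$ for $z\le s_\infty$, and $U'(z)=(z/s_\infty)^{\vartheta-1}$ for $z\ge s_\infty$.

\begin{corollary}[Weakly nonlinear springs]
Fix $K$ and the Rouse matrix, and let $\eps=\beps>0$ or $\eps\to\beps=0$. Take either the potential just described with $s_\infty\to\infty$, or the FENE potential $U(z)=-\frac b2\log(1-2z/b)$ with $b\to\infty$. Then weak solutions converge, in the sense of \eqref{main} and \eqref{main2}, to the solution of the Hookean chain model with that Rouse matrix.
\end{corollary}

\begin{proof}
In both cases $U'\ge1$, and $U'\to1$ locally uniformly. Hence the variances tend to $1$, the normalized $\theta_i$ are uniformly bounded, and $\av{(1-\theta_i)^2}\to0$. We have
\[
\log\av{e^{z(1-\theta_i)}}\le\min\Big(\tfrac12z^2e^{\Theta|z|}\av{(1-\theta_i)^2},\ \Theta|z|\Big).
\]
So $\varsigma_i^2\le\max(e^{\Theta z_0}\av{(1-\theta_i)^2},\,2\Theta/z_0)$ for every $z_0>0$. Therefore $\sigma_A\to0$, and we can arrange that $\delta\to0$.
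\end{proof}

\begin{remark}[Necessity of the Lindeberg condition]
Suppose that $\sum_p|\lambda_p-\bl_p|\to0$, and that the springs are identical, with a fixed law whose coordinates have fourth cumulant $\kappa_4\ne0$. This holds for FENE springs: by Stein's identity $\kappa_4=\frac3d\,{\rm Cov}(\theta_i,|q_i|^2)$, and $\theta_i$ is strictly decreasing in $|q_i|$. Consider the rest state $u=0$, $h=1$. Each coordinate of $\xi_p$ is uniformly sub-Gaussian and has fourth cumulant $\kappa_4\sum_ie_p(i)^4$. A Gaussian limit in \eqref{main2} therefore forces $\sum_ie_p(i)^4\to0$ whenever $\bl_p>0$. By Minkowski's inequality,
\[
\sigma_A\le C\sum_p\lambda_p\Big(\sum_ie_p(i)^4\Big)^{1/2}\to0 .
\]
For such springs, then, $\sigma_A\to0$ is both necessary and sufficient for the Hookean limit. $\diamond$
\end{remark}

\begin{remark}[Equilibration]
Let $f=0$, and let $M_i$ satisfy the Bakry--\'Emery condition with constant $\kappa$. In our normalization, the exponential decay estimate of \cite[Theorem 7.1]{BS} has rate $\min(\nu/C_{\sf P}^2,\kappa/\lambda_1)$, where $C_{\sf P}$ is the Poincar\'e constant of $\Omega$. In Corollaries \ref{cor:rouse} and \ref{cor:ob} this rate is bounded below independently of $K$. Let $d=2$ and $\beps>0$, and take weak solutions on $(0,\infty)$ that obey the decay estimate. Then $v$ inherits the estimate, and $u\to v$ in $L^\infty(0,\infty;L^2)$. $\diamond$
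\end{remark}

\appendix

\section{Proof of Proposition \ref{prop:exist}}\label{app:A}

The solutions of \cite{BS} are limits of implicit Euler approximations $(u,h)$, with time step $\Delta t=o(1/L)$, in which $h$ is replaced by $\min(h,L)$ in the drag term. The construction in \cite{BSF} is the same. By \cite[Theorem 6.1]{BS} and its counterpart in \cite{BSF}, the following convergences hold along a subsequence:
\begin{itemize}
\item $u$ converges strongly in $L^2(0,T;L^2)$ and weakly in $L^2(0,T;V)$;
\item $hM$ converges strongly in $L^1$;
\item $M^{1/2}\nabla_{x,q}\sqrt h$ converges weakly in $L^2$.
\end{itemize}
The limit satisfies $\av h=1$, and it solves the equations and attains the initial data for smooth test functions.

Let $\mathcal F_L''(z)=1/\min(z,L)$ and $\mathcal F_L(1)=\mathcal F_L'(1)=0$. In \cite[Section 4.1]{BS} the discrete equations are tested with $u$ and with $\mathcal F_L'(h+a)$, where $a>0$. We add the resulting inequalities, but we neither bound $A$ from below nor estimate the work of the force. At each grid time $t$ this gives
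\begin{multline*}
\tfrac12\|u(t)\|^2+k\int_\Omega\av{\mathcal F_L(h(t)+a)}+\int_0^t\Big[\nu\|\nabla_xu\|^2+k\int_\Omega\Av{\mathcal F_L''(h+a)\big(|\nabla_qh|_A^2+\eps|\nabla_xh|^2\big)}\Big]\\
\le\tfrac12\|u_0\|^2+k\int_\Omega\av{\mathcal F_L(h^0+a)}+\int_0^t(f^{\Delta t},u)+\mathcal R_a .
\end{multline*}
Here $h^0$ is the regularized initial datum and $f^{\Delta t}$ is the time-averaged force. It is shown in that section that
\[
|\mathcal R_a|\le C\sqrt a\,\Big(\int_0^t\|\nabla_xu\|^2\Big)^{1/2}\Big(\int_0^t\!\!\int_\Omega\av{\mathcal F_L''(h+a)|\nabla_qh|^2}\Big)^{1/2},
\]
and that $\limsup_{a\to0}\int_\Omega\av{\mathcal F_L(h^0+a)}\le\int_\Omega H(h_0)$. By absorption, both factors in the bound on $\mathcal R_a$ stay bounded as $a\to0$, so $\mathcal R_a\to0$. We have $\mathcal F_L(z)\ge z\log z-z+1$ and $\mathcal F_L''(z)\ge1/z$. Let $a\to0$ and then $L\to\infty$. Fatou's lemma and weak lower semicontinuity give \eqref{energy}.

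It remains to check the class of test functions in \eqref{weakns}. By \eqref{ibp}, $|\tau(h)|\le C\Iq^{1/2}\av{h|q|^2}^{1/2}$. The moment $\av{h|q|^2}$ is bounded for FENE-type springs. For Hookean-type springs it lies in $L^\infty(0,T;L^\vartheta)$, by \cite[Theorem 6.1]{BS}. Hence $\tau(h)\in L^2(0,T;L^\rho)$ for some $\rho>1$, and \eqref{weakns} extends from smooth solenoidal test functions by density. \qed

\section{Proof of Theorem \ref{thm:strong}}\label{app:B}

In this appendix $\nabla=\nabla_x$. For $v\in\mathbb E_T$, let $\mathcal U(t,t')$ be the evolution operator of
\[
\partial_t\Phi+v\cdot\nabla\Phi-\beps\Delta\Phi=(\nabla v)\Phi+\Phi(\nabla v)^{\rm T},
\]
with the Neumann condition if $\beps>0$. Then \eqref{taubar} takes the form
\begin{equation}\label{lodge}
\bar\tau[v](t)=\int_0^t\cG(t-t')\,\mathcal U(t,t')(\nabla v+\nabla v^{\rm T})(t')\dd t',\qquad\cG(t)=\sum_{p:\,\bl_p>0}e^{-2t/\bl_p},
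\end{equation}
and $\|\cG\|_{L^1(0,\infty)}=\frac12\sum_p\bl_p$.

The operator $\mathcal U$ is bounded on $W^{1,s}$. For $\beps=0$ this follows by differentiating the equation, and the bound depends only on $\|v\|_{L^1(0,T;W^{2,s})}$. For $\beps>0$, Duhamel's formula and the gradient estimate for the Neumann heat semigroup give
\[
\|\Phi(t)\|_{W^{1,s}}\le C\|\Phi(t')\|_{W^{1,s}}+C\int_{t'}^t(t-t'')^{-1/2}\|v(t'')\|_{W^{1,s}}\|\Phi(t'')\|_{W^{1,s}}\dd t'' .
\]
In that case the bound depends only on $\|v\|_{L^a(0,T;W^{1,s})}$, for any one $a>2$. With a constant of the same kind,
\begin{equation}\label{conv}
\|\bar\tau[v](t)\|_{W^{1,s}}\le C\,\big(\cG*\|v\|_{W^{2,s}}\big)(t).
\end{equation}
Let $\Psi(v)\in\mathbb E_T$ solve the Stokes problem with initial datum $v_0$ and force $f-(v\cdot\nabla)v+k\nabla\cdot\bar\tau[v]$. It exists by maximal $L^s$ regularity \cite{GiS}.

\emph{Local existence.} Consider the ball $\{v\in\mathbb E_{T_0}:v(0)=v_0,\ \|v\|_{\mathbb E_{T_0}}\le\rho\}$. It is convex and compact in $C([0,T_0];C^1)$. On this ball,
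\[
\|\Psi(v)\|_{\mathbb E_{T_0}}\le C\big(\|v_0\|_{W^{2,s}}+\|f\|_{L^s}\big)+C(\rho)\big(T_0^{1/s}+\|\cG\|_{L^1(0,T_0)}\big).
\]
So $\Psi$ maps the ball into itself if $\rho$ is large and $T_0$ is small. An $L^2$ estimate for differences shows that $v\mapsto\Sigma_\mu$ is continuous, and the series \eqref{taubar} converges uniformly by \eqref{Sbounds}. Hence $\Psi$ is continuous on the ball, and Schauder's theorem gives a solution.

\emph{Global existence for $d=2$ and $\beps>0$.} By parabolic regularity, each map $v\mapsto\Sigma_\mu$ is continuous and compact from $\mathbb E_T$ into $L^s(0,T;W^{1,s})$. By the argument for \eqref{conv}, the series \eqref{taubar} converges in that space, uniformly on bounded sets. So $\Psi$ is continuous and compact on $\mathbb E_T$. By Schaefer's theorem, it suffices to bound the solutions of $v=z\Psi(v)$ uniformly in $z\in[0,1]$.

Taking the trace of \eqref{ob} and using $\tr\Sigma_\mu\ge d$, we see that $\int_0^t(\bar\tau,\nabla v)\ge0$. Hence $v$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;V)$, and therefore in $L^4(0,T;L^4)$. For $2\le l<\infty$, Ladyzhenskaya's inequality applied to $|\Phi|^{l/2}$ gives
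\[
\frac{\rm d}{{\rm d}t}\|\Phi\|_{L^l}^l\le C(1+\|\nabla v\|^2)\|\Phi\|_{L^l}^l .
\]
So $\mathcal U$ is bounded on $L^2$ and on $L^4$. Testing with $-\Delta\Phi$ then gives
\[
\frac{\rm d}{{\rm d}t}\|\nabla\Phi\|^2\le C(1+\|v\|_{L^4}^4)\|\Phi\|_{H^1}^2+C\|\nabla v\|_{L^4}^2\|\Phi\|_{L^4}^2 .
\]
It follows that
\[
\|\mathcal U(t,t')\Phi\|_{H^1}\le C\|\Phi\|_{H^1}+C\|\nabla v\|_{L^2(0,t;L^4)}\|\Phi\|_{L^4}.
\]
Put $\mathcal Y(t)=\|v\|_{L^\infty(0,t;H^1)}+\|v\|_{L^2(0,t;H^2)}$. We use the standard $H^1$ estimate for the two-dimensional Navier--Stokes equations, formula \eqref{lodge}, and $\|\nabla v\|_{L^4}^2\le C\|\nabla v\|\,\|v\|_{H^2}$. They give
\[
\mathcal Y(t)\le C+C\|\bar\tau\|_{L^2(0,t;H^1)}\le C+C\big\|\cG*\|v\|_{H^2}\big\|_{L^2(0,t)}+C\int_0^t\|\nabla v\|\,\|v\|_{H^2}.
\]
Hence, for $t_1<t_2$,
\[
\mathcal Y(t_2)\le C(1+\mathcal Y(t_1))+C\big(\|\cG\|_{L^1(0,t_2-t_1)}+\|\nabla v\|_{L^2(t_1,t_2;L^2)}\big)\,\mathcal Y(t_2).
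\]
Divide $[0,T]$ into a bounded number of intervals on which the coefficient of $\mathcal Y(t_2)$ on the right is at most $\frac12$. Induction over these intervals bounds $\mathcal Y(T)$.

By interpolation, $v$ is now bounded in $L^a(0,T;W^{1,s})$ with $a=2s/(s-2)>2$. So \eqref{conv} holds with a uniform constant. Also, for any $a'>0$,
\[
\|(v\cdot\nabla)v\|_{L^s}\le C\|\nabla v\|_{L^{2s}}\le a'\|v\|_{W^{2,s}}+C(a').
\]
Maximal regularity now gives
\[
\|v\|_{\mathbb E_{t_2}}\le C(1+\|v\|_{\mathbb E_{t_1}})+C\|\cG\|_{L^1(0,t_2-t_1)}\|v\|_{\mathbb E_{t_2}} .
\]
A second induction over short intervals bounds $\|v\|_{\mathbb E_T}$. \qed

\end{document}
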